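\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\fin}{\hfill$\square$\medskip}
\begin{document}

\parbox{4.5in}{\small G\'eom\'etrie alg\'ebrique / Th\'eorie des nombres\\
Algebraic Geometry / Number Theory}

\begin{center}\large\bf
Points rationnels sur les corps de degr\'e born\'e:\\
une preuve directe de l'uniformit\'e
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
{\bf R\'esum\'e.} D'apr\`es Abramovich (degr\'e $\le 3$) et Pacelli (degr\'e
quelconque), la conjecture de Lang fournit une borne uniforme pour le nombre de
points des courbes de genre $g>1$ sur les corps de nombres de degr\'e born\'e.
Nous en donnons une preuve courte, par un calcul de formes logarithmiques et un
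d\'enombrement, sans admettre aucun th\'eor\`eme de corr\'elation.

\begin{center}\normalsize\bf
Rational points over fields of bounded degree:\\ a direct proof of uniformity
\end{center}

{\bf Abstract.} By work of Abramovich (degree $\le 3$) and Pacelli (any degree),
Lang's conjecture gives a uniform bound for the number of points on curves of
genus $g>1$ over number fields of bounded degree. We give a short proof, by one
computation with logarithmic forms and one counting argument, without assuming
any correlation theorem.}

\bigskip

Fix a number field $K$. By {\em Lang's conjecture} \cite{lang} we mean the
assertion that no geometrically integral $K$-variety of general type and
positive dimension has a Zariski dense set of $K$-points. Caporaso, Harris and
Mazur \cite{chm} deduced from it a bound for $\#C(K)$ valid for all curves $C$
of a given genus $g>1$. Their tool was the correlation theorem, which produces
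varieties of general type from high fibered powers of a family of curves.
Abramovich \cite{abr} made the bound uniform over the quadratic and cubic
extensions of $K$, and Pacelli \cite{pac} over the extensions of any fixed
degree.

This note gives a direct proof of these results.

\begin{theorem}
Assume Lang's conjecture. For all integers $g>1$ and $d\ge1$ there is a number
$N(K,g,d)$ such that
$$\#C(L)<N(K,g,d)$$
whenever $[L:K]\le d$ and $C$ is a smooth projective connected curve of genus
$g$ over $L$.
\end{theorem}

{\bf Remarks.} The theorem of \cite{abr} is the case $d=3$. Its proof studies a
tower of varieties of ``prolongable'' points, one fiber dimension at a time. It
invokes the correlation theorems for curves \cite{chm} and for surfaces
\cite{has}. Pacelli uses the same tower, together with the canonical
singularities of products of stable families and Viehweg's additivity theorem.
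A third proof \cite{av} rests on the general fibered power theorem \cite{fib}.
None of these tools is needed below. (A recent preprint
\cite[Theorem 2.16, Remark 2.17]{bp} reports a proof in Lean, by Alp\"oge et
al., of a uniform Bombieri--Lang theorem. By restriction of scalars that
statement contains the conclusion of Theorem 1. We have not examined that proof
and do not use it.)

Several ideas here are borrowed. Using many factors of a fibered power to absorb
the ramification of a finite quotient comes from \cite[\S4]{chm}; see also
\cite[\S2]{fib}. Completing the projections to one curve to a generically finite
projection comes from \cite[\S3]{pac}. Level structures are used for a similar
purpose in \cite{chm2}. Lemma 1 is known in substance \cite{chm,pac}, and its
proof goes back to Arakelov \cite{ara}. Lemma 2 is \cite[Lemma 1.1]{chm} recast
as a Schwartz--Zippel estimate.

The point that we have not found in earlier work is Step 3 of Proposition 1. A
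wedge of logarithmic differentials has at most simple poles on {\em every}
model, and these poles can be absorbed along with the ramification. So no
singularity has to be examined, and we can treat subvarieties of a fibered power
instead of the fibered power alone. This in turn lets a count replace the tower.

\medskip
{\bf Preliminaries on the universal curve.} Let $M$ be the fine moduli scheme
over $K$ of smooth curves of genus $g$ with a level structure, that is, a basis
of the $3$-torsion of the Jacobian. It is quasi-projective. The group
$\Gamma=GL_{2g}(\mathbb Z/3)$ acts on $M$ and on the universal curve $\cC\to M$
by changing the basis. Until the proof of the theorem we work over $k=\ov K$.
Varieties are integral and subvarieties are closed. We use three classical
facts.

\begin{itemize}
\item[(a)] $M$ is open and dense in a normal projective scheme $\ov M$ over
which $\cC$ extends to a stable curve $f:\ov\cC\to\ov M$ \cite{dm,go}.

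\item[(b)] The relative dualizing sheaf $\omega$ of $f$ is an $f$-ample line
bundle. Where $f$ is smooth, it is locally generated by $du$ for a regular
function $u$. At a node, $\ov\cC$ is \'etale locally $uv=s$, with $s$ a function
on the base that is invertible over $M$, and $\omega$ is generated by $du/u$
\cite[\S1]{dm}.

\item[(c)] A positive power of $\lambda=\det f_*\omega$ is globally generated
and defines a morphism on $\ov M$ whose restriction to $M$ has finite fibers
(\cite[V.2]{fc} and Torelli's theorem).
\end{itemize}

Line bundles are written additively. On a variety, $\cL\succeq\cL'$ means that a
positive multiple of $\cL-\cL'$ has a nonzero section. Such inequalities can be
added, and pulled back by dominant morphisms. If $H$ is ample on a projective
variety, then $\cL$ is big if and only if $c\cL\succeq H$ for some integer $c>0$
(Kodaira's lemma \cite[2.2.7]{laz}).

Put $X=\cC^d$, with its projection $\pi:X\to M^d$. The finite group
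$G=\Gamma^d\rtimes S_d$ acts on $X$, and diagonally on every power $X^n$. Let
$Z\subset X$ be a subvariety, let $B=\pi(Z)$, and let $\cC_j\to B$ be the
pullback of $\cC$ by the $j$-th projection $B\to M$. A point of the fibered
power $Z^n_B$ is an $n\times d$ matrix of points of $\cC$. Its rows and columns
define proper morphisms
$$p_i:Z^n_B\to Z\quad(1\le i\le n),\qquad
q_j:Z^n_B\to(\cC_j)^n_B\quad(1\le j\le d).$$

{\bf Terminology:} A subvariety $W\subset Z^n_B$ is {\em full} if the
restrictions to $W$ of all the $p_i$ and all the $q_j$ are surjective.

\medskip
Let $\ov Z\subset\ov\cC^{\,d}$ and $\ov B\subset\ov M^{\,d}$ be the closures of
$Z$ and $B$. Write $\omega_j$ and $\lambda_j$ for the pullbacks to $\ov Z$ of
$\omega$ and $\lambda$ from the $j$-th factor, and put
$\Lambda=\omega_1+\dots+\omega_d$.

\begin{lemma}
If $Z$ maps onto every $\cC_j$, then $\omega_j\succeq0$ for all $j$, and
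$\Lambda$ is big.
\end{lemma}

{\bf Proof:} Put $w=g(g+1)/2$. Taking the Wronskian of a local basis of
$f_*\omega$ defines a map $f^*\lambda\to\omega^{\otimes w}$ away from the nodes.
It extends over the nodes, which have codimension at least $2$ in the normal
scheme $\ov\cC$. In characteristic zero it does not vanish identically on any
smooth fiber. The $j$-th projection of $Z$ contains such a fiber, so
$w\omega_j\succeq\lambda_j$. Moreover $\lambda_j\succeq0$ by (c).

By (c) again, $\sum\lambda_j$ is the pullback of a big line bundle on $\ov B$.
Since $\Lambda$ is ample relative to $\ov B$, Kodaira's lemma shows that
$\Lambda+a\sum\lambda_j$ is big for large $a$. As
$(1+aw)\Lambda\succeq\Lambda+a\sum\lambda_j$, so is $\Lambda$. \fin

\begin{proposition}
For every subvariety $Z\subset X$ there is an $n\ge1$ such that the image in
$X^n/G$ of any full subvariety $W\subset Z^n_B$ has positive dimension and is of
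general type.
\end{proposition}

{\bf Proof:} We may suppose that $Z$ maps onto every $\cC_j$, since otherwise no
$W$ is full.

\smallskip
{\em Step 1: the choice of $n$.} Let $t_1,\dots,t_r$ be a transcendence basis of
$k(B)$ over $k$ (empty if $B$ is a point). Choose a dense open set $U\subset Z$
on which the $t_a$ are invertible, and such that any element of $G$ fixing a
point of $U$ fixes $Z$ pointwise. Let $H$ be an effective ample Cartier divisor
on $\ov Z$ whose support contains $\ov Z\setminus U$. By Lemma 1 there is an
integer $c>0$ with $c\Lambda\succeq H$. Take
$$n>cd\,|G|.$$

Let $W\subset Z^n_B$ be full, so that $\dim W\ge n>0$. Let $V$ be a smooth
projective model of its image in $X^n/G$, and let $\rho:\ov Y\to V$ be the
normalization of $V$ in $k(W)$. This is a finite Galois cover, whose group is a
quotient of the stabilizer of $W$ in $G$. Let $Y\subset\ov Y$ be the open set of
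smooth points at which the birational map to the closure $\ov W\subset\ov Z^n$
is defined. Its complement has codimension at least $2$. We obtain dominant
morphisms $p_i:Y\to\ov Z$, all inducing the same morphism $Y\to\ov B$.

Let $D$ be the sum of the prime divisors of $Y$ that are sent into
$\ov Z\setminus U$ by {\em every} $p_i$. Then $D\le p_i^*H$ for each $i$, so
\begin{equation}\label{small}
nD\le H_n,\qquad\text{where } H_n=p_1^*H+\dots+p_n^*H .
\end{equation}

{\em Step 2: ramification.} Suppose that $\rho$ ramifies along a prime divisor
$\Delta$ of $Y$. Then some $\gamma\in G$ stabilizes $W$, acts nontrivially on
it, and fixes $\Delta$ pointwise. If some $p_i(\Delta)$ met $U$, then $\gamma$
would fix a point of $U$. It would then fix $Z$ pointwise, and hence also
$W\subset Z^n$, which is false. So $\Delta\subset D$. Ramification indices are
at most $|G|$, and the Hurwitz formula gives, on $Y$,
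\begin{equation}\label{ram}
\rho^*K_V+|G|\,D\succeq K_Y+D .
\end{equation}

{\em Step 3: logarithmic forms.} Put $\omega_{il}=p_i^*\omega_l$. We claim that
for each column $j$,
\begin{equation}\label{log}
K_Y+D\succeq\omega_{1j}+\dots+\omega_{nj}.
\end{equation}
At the generic point of $Y$, pulling back relative differentials maps each line
$\omega_{il}$ to the $k(W)$-vector space $\Omega_{k(W)/k(B)}$. These $nd$ lines
span it, because $W$ is embedded in the fiber product over $B$ of the $nd$
corresponding curves. The $n$ lines of column $j$ are independent, because
$q_j|_W$ is dominant and the characteristic is zero. Enlarge column $j$ to a set
$I$ of pairs $(i,l)$ whose lines form a basis. The formula
$$\bigotimes_{I}\eta_{il}\ \longmapsto\
\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\wedge\bigwedge_{I}\eta_{il}$$
then defines a nonzero rational homomorphism $\varphi$ from $\sum_I\omega_{il}$
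to $K_Y$. On the right each $\eta_{il}$ is lifted to $\Omega_{k(W)/k}$. The
choice of lift does not matter, since the $dt_a$ span $\Omega_{k(B)/k}$.

Let $\Delta$ be a prime divisor of $Y$ with local equation $z$. We compute the
order of $\varphi$ along $\Delta$ in an \'etale neighborhood of its generic
point. By (b), each $\omega_{il}$ has there a generator $du$ or $du/u$, with $u$
a regular function. In the second case $u\ne0$, because the generic point of $Y$
lies over $M^d$. For any nonzero rational function $h$,
$$\frac{dh}{h}=\mathrm{ord}_\Delta(h)\,\frac{dz}{z}+(\text{a regular form}).$$
Since $dz\wedge dz=0$, the map $\varphi$ has at most a simple pole along
$\Delta$. If $\Delta\not\subset D$, some $p_i$ sends the generic point of
$\Delta$ into $U$. At that point the $t_a$ are units and all $d$ curves are
smooth. So all the generators can be taken of the form $du$, and $\varphi$ has
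no pole.

Thus $K_Y+D\succeq\sum_I\omega_{il}$. By Lemma 1 we may drop the terms outside
column $j$, which proves (\ref{log}).

\smallskip
{\em Step 4: adding up.} Sum (\ref{log}) over the $d$ columns and use
(\ref{ram}):
$$cd\,\bigl(\rho^*K_V+|G|\,D\bigr)\succeq c\sum_i p_i^*\Lambda\succeq H_n .$$
Multiply by $n$ and use (\ref{small}):
$$cdn\,\rho^*K_V\succeq\bigl(n-cd\,|G|\bigr)H_n .$$
The coefficient on the right is positive, and $H_n$ is the pullback of an ample
bundle by the birational morphism $Y\to\ov W$. Hence the sections over $Y$ of a
multiple of $\rho^*K_V$ define a birational map. They extend to $\ov Y$ by
normality, so $\rho^*K_V$ is big. Since $\rho$ is finite and surjective, $K_V$
is big. \fin

To deal with subvarieties that are not full we need only the following count.

\begin{lemma}
Let $\mathcal E\to B$ be a smooth projective family of connected curves, and let
$T\subset\mathcal E^n_B$ be closed. There is a constant $e$ such that
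$$|T\cap S^n|\le e\,|S|^{n-1}$$
for every $b\in B(k)$ with $T_b\ne\mathcal E_b^n$ and every nonempty finite set
$S\subset\mathcal E_b(k)$.
\end{lemma}

{\bf Proof:} We use induction on $n$. For $n=0$ the fiber $T_b$ is empty. For
$n\ge1$, let $T'\subset\mathcal E^{n-1}_B$ be the set of points whose whole
fiber in $\mathcal E^n_B$ lies in $T$. It is closed, because the projection is
open, and $T'_b\ne\mathcal E_b^{n-1}$. Over the complement of $T'$ the fibers of
$T$ are finite, hence of cardinality at most some $e'$ depending only on $T$.
Therefore
$$|T\cap S^n|\le|S|\cdot|T'\cap S^{n-1}|+e'\,|S|^{n-1},$$
and the induction hypothesis applies to $T'$. \fin

{\bf Proof of the theorem.} It suffices to treat, for each $d$, the extensions
$L/K$ of degree exactly $d$. We may assume $C(L)\ne\emptyset$, so that $C$ is
geometrically connected. Note that $X$, the action of $G$, and the quotients
$X^n/G$ are all defined over $K$.

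\medskip
{\bf Notation:} Let $\tau_1,\dots,\tau_d$ be the $K$-embeddings of $L$ in $k$.
Choose a level structure $\alpha_j$ on each conjugate curve $C^{\tau_j}$. For
$P\in C(L)$ put
$$x(P)=\bigl(C^{\tau_j},\alpha_j,\tau_jP\bigr)_{1\le j\le d}\in X(k).$$
A {\em packet} is a finite subset of $x(C(L))$, for some choice of $L$, $C$, the
$\tau_j$ and the $\alpha_j$. A packet lies in a single fiber of $\pi$, namely
$\prod_jC^{\tau_j}$, and projects injectively to each factor. Since $x$ is
injective, our task is to bound the size of packets.

\begin{lemma}
If $A$ is a packet, every point of $A^n$ has $K$-rational image in $X^n/G$.
\end{lemma}

{\bf Proof:} An element $\sigma\in\mathrm{Gal}(k/K)$ permutes the embeddings
$\tau_j$. It carries $\alpha_j$ to a level structure on $C^{\sigma\tau_j}$,
which differs from the chosen one by an element of $\Gamma$. So there is a
$\gamma\in G$, independent of $P$, with $\sigma x(P)=\gamma x(P)$ for all
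$P\in C(L)$. Thus $\sigma$ preserves the $G$-orbit of each point of $A^n$. \fin

{\bf Conclusion:} Suppose that there are arbitrarily large packets. Since $X_k$
is noetherian, there is a minimal closed set $Z\subset X_k$ containing
arbitrarily large packets. From now on $A$ ranges over the nonempty packets in
$Z$, and implied constants are independent of $A$. A subset of a packet is a
packet, so minimality gives
\begin{equation}\label{min}
|A\cap Z'|=O(1)\qquad\text{for each closed } Z'\subsetneq Z .
\end{equation}
In particular $Z$ is irreducible. Put $B=\pi(Z)$ and take $n$ as in
Proposition 1.

Let $W$ be an irreducible component of the Zariski closure of $\bigcup_AA^n$ in
$Z^n_B$. By Lemma 3, its image in $X^n/G$ is the closure of a set of
$K$-points, and so is defined over $K$. By Lang's conjecture and Proposition 1,
$W$ is not full. We claim that
\begin{equation}\label{count}
|W\cap A^n|=O(|A|^{n-1}).
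\end{equation}
If $p_i(W)\ne Z$ for some $i$, then (\ref{min}) leaves $O(1)$ choices for the
$i$-th row, and (\ref{count}) follows. Otherwise $T=q_j(W)$ is a proper closed
subset of $(\cC_j)^n_B$ for some $j$. The points of $B$ over which $T$ contains
the whole fiber form a proper closed subset $B'$. Packets lying over $B'$ have
bounded size by (\ref{min}). For all other packets, (\ref{count}) follows from
Lemma 2 applied to the $j$-th projection $S$ of $A$, because $q_j$ maps $A^n$
bijectively onto $S^n$.

The finitely many components $W$ cover every $A^n$. Summing (\ref{count}) over
them gives $|A|^n=O(|A|^{n-1})$. So $|A|$ is bounded, contrary to the choice of
$Z$. \fin

{\bf Remark:} Lang's conjecture was applied only to varieties over $K$. Taking
$K=\mathbb Q$, the conjecture over $\mathbb Q$ alone gives a bound that depends
only on $g$ and $[L:\mathbb Q]$, as in \cite[Corollary 1.2]{pac}.

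\end{document}
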